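\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The unavoidable obstruction to order-compatible paths]
{On the unavoidable obstruction to order-compatible paths in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dirac asked whether two vertices joined by $\delta$ edge-disjoint paths are always joined by $\delta$ edge-disjoint paths any two of which visit their common vertices in the same order. Pitz, Real and Schaut proved this when the given paths have bounded length, and deduced that counterexamples exist only for $\delta$ of countable cofinality. For every such $\delta$, we replace bounded length by a necessary and sufficient condition, and we show that one explicit counterexample is a minor of all the others. In particular, the answer is positive in graphs without a $K_4$ minor and in graphs without a subdivided infinite binary tree. For $\delta=\aleph_0$ it is also positive in all graphs with fewer than $2^{\aleph_0}$ ends.

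We also show that the existence of infinitely many such paths is a complete analytic property of countable graphs, which rules out a duality theorem in the style of Menger's.
\end{abstract}

\maketitle

\section{Introduction}

At the Smolenice symposium of 1963, G.\,A.~Dirac posed a problem \cite[Problem~6]{Dirac} that can be phrased as follows.

\begin{quote}
\emph{Suppose that two vertices $a$ and $b$ of a graph are joined by an infinite number $\delta$ of edge-disjoint paths. Can one find $\delta$ edge-disjoint $a$--$b$ paths any two of which, followed from $a$ to $b$, visit their common vertices in the same order?}
\end{quote}

Two paths related in this way are \defn{order-compatible}. We use the notation of Pitz, Real and Schaut~\cite{PRS}. For distinct vertices $a,b$ of a graph\footnote{Graphs are loopless, and parallel edges are allowed.} $G$, the relation $a\sim_\delta b$ says that there are $\delta$ edge-disjoint $a$--$b$ paths, and $a\approx_\delta b$ says that they can be chosen pairwise order-compatible. If $a\sim_\delta b$ but $a\not\approx_\delta b$, we call $G$ a \defn{$\delta$-counterexample} with \defn{roots} $a$ and $b$.

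There are no counterexamples for finite $\delta$; see \cite[Theorem~2.1]{Whirl}. Zelinka~\cite{Z67,Z68} constructed one for every infinite $\delta$ of countable cofinality, and showed that there are none for regular uncountable $\delta$.\footnote{Zelinka returned to the question in~\cite{Z70}. We have not had access to the full text of his papers, and our account of \cite{Z67,Z68} follows~\cite{PRS}.} Kurkofka's \emph{whirl graph}~\cite{Whirl} is an $\omega$-counterexample for every choice of roots. The best positive result known to us is the following theorem, which had been conjectured by Zelinka.

\begin{thmA}[Pitz, Real and Schaut {\cite[Theorem~1.1]{PRS}}]
If $\delta$ is infinite and there are $\delta$ edge-disjoint $a$--$b$ paths of bounded length, then $a\approx_\delta b$.
\end{thmA}

It follows that there are no counterexamples when $\delta$ has uncountable cofinality \cite[Corollary~1.2]{PRS}. For the remaining infinite cardinals some hypothesis is needed, but bounded length is not the right one. For instance, the Farey graph has vertices $a\approx_\omega b$, yet it has no infinite family of edge-disjoint $a$--$b$ paths of bounded length (compare~\cite{Farey}). We show that all failures of order-compatibility have a common cause, and thereby find the exact hypothesis.

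To describe this cause, let $Y$ be the following graph of maximum degree three (Figure~\ref{fig:Y}). It has two vertices $a_s,b_s$ for every finite $0$--$1$ sequence $s$, and its \defn{roots} are $a_\emptyset$ and $b_\emptyset$. Five edges \defn{belong to} each $s$, namely
\[
\text{the \defn{links} } a_sa_{s0},\ b_{s0}a_{s1},\ b_{s1}b_s
\qquad\text{and the \defn{chords} } a_{s0}a_{s1},\ b_{s0}b_{s1}.
\]
The \defn{level} of these two chords is the length $|s|$ of $s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.6pt}]
\fill[black!12] (2.75,0) ellipse (1.25 and 0.4);
\fill[black!12] (6.75,0) ellipse (1.25 and 0.4);
\node at (2.75,0) {$Y_{s0}$};
\node at (6.75,0) {$Y_{s1}$};
\node[v,label=below:$a_s$] (a) at (0,0) {};
\node[v,label=below left:$a_{s0}$] (a0) at (1.5,0) {};
\node[v,label=above:$b_{s0}$] (b0) at (4,0) {};
\node[v,label=below:$a_{s1}$] (a1) at (5.5,0) {};
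\node[v,label=above right:$b_{s1}$] (b1) at (8,0) {};
\node[v,label=above:$b_s$] (b) at (9.5,0) {};
\draw[line width=2pt] (a)--(a0) (b0)--(a1) (b1)--(b);
\draw (a0) to[bend left=65] (a1);
\draw (b0) to[bend right=65] (b1);
\end{tikzpicture}
\caption{The links (thick) and chords (thin) belonging to $s$. Both shaded parts are copies of $Y$.}
\label{fig:Y}
\end{figure}

An \defn{expansion} of $Y$ is obtained by replacing each edge $e=xy$ with a graph $B_e$, its \defn{piece}. Here $B_e$ meets $V(Y)$ exactly in $x$ and $y$, and distinct pieces share no edges and no vertices outside $V(Y)$.

From now on, $\delta$ is an infinite cardinal of countable cofinality. If $\delta=\omega$, put $\delta_n=1$ for all $n\in\N=\{0,1,\dots\}$. Otherwise fix regular uncountable cardinals $\delta_0<\delta_1<\cdots$ with supremum $\delta$. Give every link $e$ the weight $w(e)=\delta$, and every chord $e$ of level $n$ the weight $w(e)=\delta_n$. A \defn{$\delta$-whirl} is an expansion of $Y$ in which the piece of each edge $e=xy$ is a union of $w(e)$ edge-disjoint $x$--$y$ paths. The simplest $\delta$-whirl, denoted by $W_\delta$, has $w(e)$ parallel edges in place of each $e$.

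\begin{restatable}{theorem}{Main}\label{thm:main}
Let $\delta$ be an infinite cardinal of countable cofinality. Every $\delta$-whirl is a $\delta$-counterexample, and every $\delta$-counterexample contains a $\delta$-whirl with the same roots as a subgraph.
\end{restatable}

Thus $\sim_\delta$ and $\approx_\delta$ agree in all subgraphs of $G$ if and only if $G$ contains no $\delta$-whirl. For minors, a single graph suffices. In a minor we require parallel edges to be represented by distinct edges, and in a \defn{rooted} minor we require the branch sets of the two roots to contain $a$ and $b$, respectively.

\begin{corollary}\label{cor:minor}
The graph $W_\delta$ is a rooted minor of every $\delta$-counterexample. Hence, up to minor-equivalence, it is the unique minor-minimal $\delta$-counterexample.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to find $W_\delta$ in a given $\delta$-whirl. Start with the vertices of $Y$ as singleton branch sets. For each edge $e=xy$ of $Y$, with its endvertices named arbitrarily, add $B_e-x$ to the branch set of $y$. The graph $B_e-x$ is connected, contains $y$, and receives $w(e)$ edges from $x$.
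\end{proof}

Every whirl contains a subdivision of $Y$, and $Y$ contains subdivisions of $K_4$ and of the infinite binary tree. Together with \cite[Corollary~1.2]{PRS}, this answers Dirac's question positively, for all cardinals, in every graph that excludes one of these two as a topological minor. We also obtain the exact form of Theorem~A.

\begin{restatable}{theorem}{Exact}\label{thm:exact}
Let $\delta$ be an infinite cardinal of countable cofinality. For distinct vertices $a,b$ of any graph, the following are equivalent:
\begin{enumerate}
\item $a\approx_\delta b$;
\item there are $\delta$ edge-disjoint $a$--$b$ paths whose union has no $K_4$ minor;
\item there are $\delta$ edge-disjoint $a$--$b$ paths whose union has no rooted $W_\delta$ minor.
\end{enumerate}
\end{restatable}

These results are sharp. Since $W_\delta$ is a counterexample, it cannot be replaced in (iii) by any graph that is not one of its rooted minors. Nor does Corollary~\ref{cor:minor} hold for topological minors, as no two vertices of Kurkofka's whirl graph are joined by infinitely many internally disjoint paths.

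In the countable case, we can choose the whirl so that its branches are finitely separated in the ambient graph. This gives a further sufficient condition.

\begin{restatable}{theorem}{Ends}\label{thm:ends}
In every graph with fewer than $2^{\aleph_0}$ ends, $a\sim_\omega b$ implies $a\approx_\omega b$.
\end{restatable}

The bound is optimal because $W_\omega$ is countable. The statement fails for uncountable $\delta$ of countable cofinality: joining every two vertices of $W_\delta$ adds only countably many edges, and so yields a one-ended $\delta$-counterexample.

One might hope for still more, namely an analogue of Menger's theorem that certifies $a\not\approx_\omega b$ by a separating structure in $G$. Our last result excludes this.

\begin{restatable}{theorem}{Analytic}\label{thm:analytic}
There is a countable graph $U$ with vertices $a,b$ such that
\[
\{X\subseteq E(U)\colon a\approx_\omega b\text{ in }(V(U),X)\}
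\]
is a complete analytic subset of the Cantor space $2^{E(U)}$.
\end{restatable}

The complement of this set is therefore not analytic. So $a\not\approx_\omega b$ is not equivalent to the existence of a countable object, such as a cut, a tree-decomposition or a minor, that satisfies a Borel condition. (Descriptions by transfinite recursion are not excluded.)

Unavoidable substructures for $\delta$-edge-connectivity itself are known from \cite{Typical,KK} for $\delta=\omega$, and from~\cite{PRS2} for uncountable $\delta$. Those theorems do not distinguish $\sim_\delta$ from $\approx_\delta$. We do, however, use three earlier ideas. The graph $Y$ is modelled on Kurkofka's whirl graph: contracting all links $a_sa_{s0}$ and $b_{s1}b_s$ gives its subgraph $G^*$ from \cite[\S3]{Whirl}. Our countable case uses a variant of his \emph{grain lines}~\cite{Farey}. The reduction of singular cardinals to a countable auxiliary graph is due to Pitz, Real and Schaut~\cite{PRS}.

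In Section~\ref{sec:whirls} we check that whirls are counterexamples. Section~\ref{sec:countable} contains the central argument, which gives the countable case of Theorem~\ref{thm:main} as well as Theorem~\ref{thm:ends}. Section~\ref{sec:uncountable} treats singular cardinals. Theorems~\ref{thm:exact} and~\ref{thm:analytic} are proved in Sections~\ref{sec:exact} and~\ref{sec:analytic}.

\section{Whirls are counterexamples}\label{sec:whirls}

We write $xPy$ for the subpath of a path $P$ between $x$ and $y$. Let $Y_s$ be the subgraph of $Y$ induced by all $a_t,b_t$ such that $s$ is an initial segment of $t$. It is a copy of $Y$ with roots $a_s,b_s$, and only these roots can have neighbours outside $Y_s$.

The five edges belonging to $s$ form the path $a_sa_{s0}a_{s1}b_{s0}b_{s1}b_s$, which we call the \defn{zigzag} of $s$. The zigzags of all $s$ of length $n$, together with the links belonging to all shorter sequences, form an $a_\emptyset$--$b_\emptyset$ path $Z_n$. Every chord on $Z_n$ has level $n$.

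Let us also locate the two subdivisions mentioned in the introduction. The vertices $a_s$ with $s\neq\emptyset$ induce a subdivided infinite binary tree. The vertices $a_{00},b_{00},a_{01},b_{01}$ are the branch vertices of a subdivided $K_4$, formed by the three edges between them, the zigzags of $00$ and $01$, and the path $a_{00}a_0a_1b_0b_{01}$.

The next lemma adapts the proof of \cite[Theorem~1]{Whirl}.

\begin{lemma}\label{lem:incompatible}
For every $a_\emptyset$--$b_\emptyset$ path $P$ in $Y$ there is $n\in\N$ such that every $a_\emptyset$--$b_\emptyset$ path in $Y$ that is order-compatible with $P$ uses a chord of level at most $n$.
\end{lemma}

\begin{proof}
Let $n\in\N$, and let $Q$ be an $a_\emptyset$--$b_\emptyset$ path without chords of level at most $n$. Suppose that $|s|\leq n$ and that $Q$ runs through $Y_s$ from $a_s$ to $b_s$, as it does for $s=\emptyset$. Once the two chords belonging to $s$ are deleted, each link belonging to $s$ separates $a_s$ from $b_s$ in $Y_s$. So $Q$ runs through $Y_{s0}$ from $a_{s0}$ to $b_{s0}$, and then through $Y_{s1}$ from $a_{s1}$ to $b_{s1}$. By induction,
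\begin{equation}\label{eq:order}
Q\text{ visits }a_{s0},b_{s0},a_{s1},b_{s1}\text{ in this order whenever }|s|\leq n.
\end{equation}
As paths are finite, it follows that every path between the roots of $Y$ uses a chord.

Now let $n$ be the largest level of a chord on $P$, and let such a chord belong to $s$. Then $P$ contains an $a_s$--$b_s$ path $P'\subseteq Y_s$. If $P'$ had an edge in $Y_{s0}$ or $Y_{s1}$, it would contain a path between the roots of that copy of $Y$, and hence a chord of level greater than $n$. So $P'$ is the zigzag of $s$, and $a_{s1}$ lies between $a_{s0}$ and $b_{s0}$ on $P$. Thus $P$ is not order-compatible with any $Q$ satisfying~\eqref{eq:order}.
\end{proof}

\begin{lemma}\label{lem:bottleneck}
Let $\cP$ be a family of $\delta$ pairwise order-compatible $a_\emptyset$--$b_\emptyset$ paths in an expansion of $Y$. Then there is a chord $e=xy$ such that $\delta$ members of $\cP$ contain an $x$--$y$ path in $B_e$.
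\end{lemma}

\begin{proof}
The vertices of $Y$ on a path $P\in\cP$, taken in order, form a path $\pi(P)$ in $Y$, and $xPy\subseteq B_{xy}$ for each edge $xy$ of $\pi(P)$. The paths $\pi(P)$ are pairwise order-compatible. By Lemma~\ref{lem:incompatible}, some finite set of chords meets all of them. One of these chords lies on $\pi(P)$ for $\delta$ many $P$.
\end{proof}

\begin{lemma}\label{lem:counter}
Every $\delta$-whirl is a $\delta$-counterexample.
\end{lemma}

\begin{proof}
Let $F$ be a set of fewer than $\delta$ edges. If $\delta=\omega$, choose $n$ such that $F$ misses the pieces of all chords of level $n$. Otherwise choose $n$ with $\delta_n>|F|$. In either case, the endvertices of each edge $e$ of $Z_n$ are joined by a path in $B_e-F$, so $F$ does not separate the roots. Hence a maximal family of edge-disjoint paths between the roots has at least $\delta$ members.

On the other hand, the piece of any chord has fewer than $\delta$ edges. So $a_\emptyset\not\approx_\delta b_\emptyset$ by Lemma~\ref{lem:bottleneck}.
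\end{proof}

\section{Whirls are unavoidable -- the countable case}\label{sec:countable}

Throughout this section, fix a graph $G$ with vertices $a\sim_\omega b$. We first arrange some vertices of $G$ along a line from $a$ to $b$. If there are not enough paths that follow this line, we then find pairs of crossing edges that serve as the chords of a whirl.

Call a set $L\subseteq V(G)$ containing $a$ and $b$ a \defn{support} if $G-S$ has an $a$--$b$ path for every finite set $S\subseteq(V(G)\setminus L)\cup E(G)$.

\begin{lemma}\label{lem:support}
There are a support $L$, a linear order $<$ on $L$ with least element $a$ and greatest element $b$, and finite sets $S_z\subseteq(V(G)\setminus L)\cup E(G)$ for $z\in L$, such that the following hold for every $z\in L$.
\begin{enumerate}
\item Every $a$--$b$ path in $G-S_z$ contains $z$. The vertices of $L$ that it visits before $z$ are smaller than $z$, and those that it visits after $z$ are larger.
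\item If $x,y\in L$ and $x<z<y$, then $G-S_z-z$ has no $x$--$y$ path.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a\sim_\omega b$, the set $V(G)$ is a support. A finite set that avoids the intersection of a non-empty chain of supports avoids some member of the chain, so this intersection is again a support. By Zorn's lemma there is a minimal support $L$.

For $z\in L\setminus\{a,b\}$ the set $L\setminus\{z\}$ is not a support. Hence there is a finite set $S_z\subseteq(V(G)\setminus L)\cup E(G)$ such that every $a$--$b$ path in $G-S_z$ contains $z$. Put $S_a=S_b=\emptyset$. We claim that, for all $z\in L$,
\begin{equation}\label{eq:side}
\text{no vertex precedes $z$ on one $a$--$b$ path in $G-S_z$ and follows $z$ on another.}
\end{equation}
Indeed, if $v$ precedes $z$ on $P$ and follows $z$ on $Q$, then $aPv\cup vQb$ contains an $a$--$b$ path in $G-S_z$ that avoids $z$.

For $v,z\in L$, let $v<z$ if $v$ precedes $z$ on some $a$--$b$ path in $G-S_z$. Given a finite set $X\subseteq L$, some $a$--$b$ path avoids $\bigcup_{z\in X}S_z$, because $L$ is a support. This path contains $X$, and by~\eqref{eq:side} it orders $X$ exactly as $<$ does. So $<$ is a linear order with least element $a$ and greatest element $b$. Now (i) follows from~\eqref{eq:side}.

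For (ii), an $a$--$b$ path avoiding $S_x\cup S_z\cup S_y$ visits $x,z,y$ in this order. So in $G-S_z-z$ the vertex $x$ lies in the component of $a$, and $y$ lies in that of $b$. These components are distinct.
\end{proof}

Fix $L$, its order, and the sets $S_z$. Let $H$ be a graph with $V(H)\subseteq L$. An edge $xy$ of $H$ \defn{jumps over} $z$ if $x<z<y$. We write $[x,y]=\{z\in V(H)\colon x\leq z\leq y\}$, and $H[x,y]$ for the subgraph induced by this interval. The paths chosen in the next proof form a grain line in the sense of~\cite{Farey}. What the minimality of $L$ adds is Lemma~\ref{lem:support}(ii), which concerns all of $G$.

\begin{lemma}\label{lem:line}
There is a graph $H$ with $\{a,b\}\subseteq V(H)\subseteq L$ such that
\begin{enumerate}
\item $G$ contains a subdivision of $H$ in which each vertex of $H$ is its own branch vertex;
\item only finitely many edges of $H$ jump over any given vertex of $H$;
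\item for all vertices $x<y$ of $H$, there are infinitely many edge-disjoint $x$--$y$ paths in $H[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $L$ is a support, we can recursively choose $a$--$b$ paths $P_0,P_1,\dots$ such that $P_n$ avoids the edges of all earlier paths, their vertices outside $L$, and the set $S_z$ for each of their vertices $z\in L$. In $\bigcup_nP_n$, each vertex outside $L$ lies on exactly one path. Suppressing all these vertices gives a graph $H$ that satisfies (i) and is the edge-disjoint union of the resulting paths $P_n'$.

For each $z\in V(H)$, all but finitely many $P_n$ avoid $S_z$. By Lemma~\ref{lem:support}(i), no edge of the corresponding paths $P'_n$ jumps over $z$. This proves (ii). Likewise, if $P_n$ avoids $S_x\cup S_y$, then $P_n'$ contains $x$ and $y$, and $xP'_ny\subseteq H[x,y]$. This proves (iii).
\end{proof}

Fix such a graph $H$. A path in $H$ is \defn{increasing} if it visits its vertices in increasing order. An interval $[x,y]$ is \defn{passable} if $H-F$ contains an increasing $x$--$y$ path for every finite $F\subseteq E(H)$, and \defn{blocked} otherwise.

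Every subinterval $[x',y']$ of a passable interval $[x,y]$ is passable. Indeed, an increasing $x$--$y$ path that avoids $F$ and the finitely many edges jumping over $x'$ or $y'$ contains an increasing $x'$--$y'$ path avoiding $F$. Equivalently, an interval that contains a blocked interval is blocked.

\begin{lemma}\label{lem:crossing}
Let $[x,y]$ be blocked and let $F\subseteq E(H)$ be finite. Then there are vertices $x\leq p<q<r<t\leq y$ such that $[p,q]$ and $[r,t]$ are blocked and $H-F$ has edges $pr$ and $qt$.
\end{lemma}

\begin{proof}
By enlarging $F$, we may assume that $H-F$ has no increasing $x$--$y$ path. By Lemma~\ref{lem:line}(iii) there is an $x$--$y$ path $P$ in $H[x,y]-F$. List its vertices as $x=z_0<\dots<z_k=y$, and call the intervals $[z_{i-1},z_i]$ \defn{elementary}. An edge $uv$ with $u<v$ \defn{covers} the elementary intervals contained in $[u,v]$. Since $P$ is connected, every elementary interval is covered by an edge of $P$.

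Choose a minimal set $\{u_1v_1,\dots,u_mv_m\}$ of edges of $P$, with $u_j<v_j$, that covers all blocked elementary intervals. By minimality, each $u_jv_j$ covers a blocked elementary interval $I_j$ that none of the others covers. In particular, none of the intervals $[u_j,v_j]$ contains another. So we may assume that $u_1<\dots<u_m$ and $v_1<\dots<v_m$.

Suppose that $v_j\leq u_{j+1}$ for all $1\leq j<m$. Every elementary interval not covered by the chosen edges is passable, so its endpoints are joined by an increasing path in $H-F$. These paths and the edges $u_jv_j$ together form an increasing $x$--$y$ path in $H-F$, a contradiction.

Hence $u_j<u_{j+1}<v_j<v_{j+1}$ for some $j$. Call these four vertices $p,q,r,t$. The elementary interval $I_j$ is covered by $pr$ but not by $qt$, so $I_j\subseteq[p,q]$. Similarly $I_{j+1}\subseteq[r,t]$. Thus $[p,q]$ and $[r,t]$ are blocked.
\end{proof}

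We can now build the whirl. The sets $F_n$ below will be needed for singular cardinals.

\begin{lemma}\label{lem:countable}
Suppose that $a\not\approx_\omega b$, and let $F_0,F_1,\ldots\subseteq E(G)$ be finite. Then $G$ contains an $\omega$-whirl with roots $a_\emptyset=a$ and $b_\emptyset=b$ in which the pieces of the chords of level $n$ avoid $F_n$, for every $n$. Moreover, all $a_s,b_s$ lie in $L$ and satisfy
\begin{equation}\label{eq:nested}
a_s<a_{s0}<b_{s0}<a_{s1}<b_{s1}<b_s.
\end{equation}
\end{lemma}

\begin{proof}
If $[a,b]$ were passable, we could greedily choose infinitely many edge-disjoint increasing $a$--$b$ paths in $H$. Their subdivisions in $G$ would meet only in vertices of $H$, and so would be pairwise order-compatible. Hence $[a,b]$ is blocked.

Next, every blocked interval $[x,y]$ contains a blocked interval $[x',y']$ with $x<x'$ and $y'<y$. Indeed, Lemma~\ref{lem:crossing} gives a blocked interval $[p,q]\subseteq[x,y]$ with $q<y$, and a second application gives a blocked interval $[x',y']\subseteq[p,q]$ with $p<x'$.

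Let $F'_n$ be the finite set of edges of $H$ whose subdivisions meet $F_n$. Starting with $[a_\emptyset,b_\emptyset]=[a,b]$, we choose blocked intervals $[a_s,b_s]$ recursively. Given $[a_s,b_s]$, take a blocked interval $[x',y']$ with $a_s<x'<y'<b_s$, and apply Lemma~\ref{lem:crossing} to it with $F=F'_{|s|}$. Let $a_{s0},b_{s0},a_{s1},b_{s1}$ be the resulting vertices $p,q,r,t$. Then~\eqref{eq:nested} holds, and $[a_{s0},b_{s0}]$ and $[a_{s1},b_{s1}]$ are blocked. The edges $pr$ and $qt$ will be the pieces of the two chords belonging to $s$. For each link $xy$ with $x<y$, let its piece be a union of $\aleph_0$ edge-disjoint $x$--$y$ paths in $H[x,y]$.

By~\eqref{eq:nested} and induction on $|s|$, the chosen vertices are distinct, and those in $[a_s,b_s]$ are exactly the vertices of $Y_s$. So the endvertices of each link are consecutive in the order on $V(Y)$, while those of a chord are not. Consequently, the intervals spanned by distinct links have disjoint interiors, these interiors avoid $V(Y)$, and no such interval contains both endvertices of a chord. Our pieces therefore form an $\omega$-whirl in $H$. Its subdivision in $G$ is as required.
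\end{proof}

Together with Lemma~\ref{lem:counter}, this proves Theorem~\ref{thm:main} for $\delta=\omega$. It also yields our result on ends. Recall that two rays lie in different \defn{ends} if some finite set of vertices separates a tail of one from a tail of the other.

\Ends*

\begin{proof}
Suppose that $a\sim_\omega b$ and $a\not\approx_\omega b$ in $G$. The whirl from Lemma~\ref{lem:countable} contains a subdivision of the tree that the vertices $a_s$ induce in $Y$. For each infinite $0$--$1$ sequence $\sigma$, this subdivided tree has a ray $R_\sigma$ through all $a_s$ such that $s$ is an initial segment of $\sigma$.

Let $\sigma\neq\tau$, say with $\sigma$ extending $s0$ and $\tau$ extending $s1$, and put $z=b_{s0}$. By~\eqref{eq:nested}, every tail of $R_\sigma$ contains a vertex of $L$ smaller than $z$, and every tail of $R_\tau$ contains one larger than $z$. By Lemma~\ref{lem:support}(ii), the two rays have tails in different components of $G-S_z-z$. Replacing each edge in $S_z$ by its endvertices, we see that they lie in different ends. So $G$ has at least $2^{\aleph_0}$ ends.
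\end{proof}

\section{Whirls are unavoidable -- the uncountable case}\label{sec:uncountable}

In this section $\delta$ is uncountable, so that $\delta_0<\delta_1<\cdots$ are regular uncountable cardinals with supremum $\delta$. The next two lemmas recast the method of \cite[\S2]{PRS} so that it applies to whirls as well as to paths. We use the $\Delta$-system lemma \cite[Theorem~II.1.6]{Kunen}: if $\lambda$ is regular and uncountable, then every indexed family of $\lambda$ finite sets has a subfamily of size $\lambda$ in which all pairwise intersections are equal.

\begin{lemma}\label{lem:skeleton}
Let $\cP$ be a family of $\delta$ edge-disjoint $a$--$b$ paths in a graph $G$. Then there is a graph $K$ with $V(K)\subseteq V(G)$ that is an edge-disjoint union of $a$--$b$ paths $R_0,R_1,\dots$ with the following properties.
\begin{enumerate}
\item The vertex sequence of each $R_n$ is a subsequence of that of some path in $\cP$.
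\item Let $K^+$ arise from $K$ by replacing each edge of $R_n$ with $\delta_n$ parallel edges, for every~$n$. Then $G$ contains a subdivision of $K^+$ in which each vertex of $K$ is its own branch vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$, the $\Delta$-system lemma gives $\delta_n$ paths in $\cP$ any two of which meet in the same finite set of vertices. Among them, $\delta_n$ paths visit this set in the same order $a=t_0,\dots,t_k=b$. Let $R_n$ be the path $t_0\dots t_k$, with new edges. Then the endvertices of each edge of $R_n$ are joined in $G$ by $\delta_n$ paths that are edge-disjoint and internally disjoint. The graph $K=\bigcup_nR_n$ is countable and satisfies (i).

Well-order $E(K^+)$ by listing the edges arising from $R_0$ in order type $\delta_0$, then those arising from $R_1$ in order type $\delta_1$, and so on. We choose paths in $G$ for these edges in turn. When we reach an edge arising from $R_n$, the set $V(K)$ and the paths chosen so far contain fewer than $\delta_n$ vertices and edges in total. So one of the $\delta_n$ paths available for this edge has neither an edge nor an inner vertex among them, and we choose it. This proves (ii).
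\end{proof}

Fix $K$ and a subdivision of $K^+$ as in Lemma~\ref{lem:skeleton}. For a subgraph $B\subseteq K$, let $B^*\subseteq G$ be the part of this subdivision that arises from $B$. Put $F_n=\bigcup_{m<n}E(R_m)$, a finite set. If $Q$ is a non-trivial path in $K-F_n$, then each of its edges has been replaced by at least $\delta_n$ paths. Hence $Q^*$ contains $\delta_n$ edge-disjoint paths, each of which visits the vertices of $Q$ in order and has the same endvertices as $Q$. We call them \defn{lifts} of $Q$.

\begin{lemma}\label{lem:lift}
Let $\cQ$ be an infinite family of edge-disjoint $x$--$y$ paths in $K$, where $x\neq y$. Then $(\bigcup\cQ)^*$ contains $\delta$ edge-disjoint $x$--$y$ paths. They can be chosen pairwise order-compatible if the paths in $\cQ$ are.
\end{lemma}

\begin{proof}
Choose distinct paths $Q_n\in\cQ$ such that $Q_n$ avoids $F_n$, and take $\delta_n$ edge-disjoint lifts of each $Q_n$. Altogether these are $\delta$ edge-disjoint paths. Two of them meet only in vertices of $K$, which they visit in the same order as the corresponding members of $\cQ$ do.
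\end{proof}

We now have everything needed for the main theorem.

\Main*

\begin{proof}
By Lemmas~\ref{lem:counter} and~\ref{lem:countable}, it remains to find a $\delta$-whirl in a $\delta$-counterexample $G$ with roots $a,b$ when $\delta$ is uncountable. Let $K$ be given by Lemma~\ref{lem:skeleton}. In $K$ we have $a\sim_\omega b$ by construction, and $a\not\approx_\omega b$ by Lemma~\ref{lem:lift}. Apply Lemma~\ref{lem:countable} to $K$ and the sets $F_n$, and let $B_e$ denote the pieces of the resulting $\omega$-whirl.

The graphs $B_e^*$ are the pieces of an expansion of $Y$ in $G$ with roots $a,b$. If $e$ is a link, then $B_e^*$ contains $\delta$ edge-disjoint paths between the endvertices of $e$, by Lemma~\ref{lem:lift}. If $e$ is a chord of level $n$, then $B_e$ is a path avoiding $F_n$, so $B_e^*$ contains $\delta_n$ edge-disjoint lifts of it. Keeping only these paths in each piece gives a $\delta$-whirl.
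\end{proof}

\section{The exact form of Zelinka's conjecture}\label{sec:exact}

To see that our hypothesis is also necessary, we thin out a given family of order-compatible paths. The unions we obtain are close relatives of the generalised halved Farey graphs of Knappe and Kurkofka~\cite{KK}. We use the standard fact that subdividing or duplicating edges does not change whether a graph has a $K_4$ minor.

\begin{lemma}\label{lem:sp}
Every infinite family $\cP_0$ of edge-disjoint and pairwise order-compatible $a$--$b$ paths has an infinite subfamily whose union has no $K_4$ minor.
\end{lemma}

\begin{proof}
Recursively choose $P_n\in\cP_n$ and an infinite family $\cP_{n+1}\subseteq\cP_n\setminus\{P_n\}$ whose members all meet $V(P_n)$ in the same set $X_n$. Then $X_n\subseteq V(P_{n+1})\cap V(P_{n+2})=X_{n+1}$. So $P_{n+1}$ meets $G_n=P_0\cup\dots\cup P_n$ exactly in $X_n$, and the vertices of $P_n$ outside $X_n$ lie on no other $P_m$.

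The paths $P_n$ and $P_{n+1}$ visit $X_n$ in the same order. Thus $G_{n+1}$ arises from $G_n$ by adding, for every two consecutive vertices $x,y\in X_n$, a new $x$--$y$ path alongside $xP_ny$. As the inner vertices of $xP_ny$ have degree two, this amounts to duplicating an edge, up to subdivision. By induction no $G_n$ has a $K_4$ minor. Since $K_4$ is finite, neither does $\bigcup_nG_n$.
\end{proof}

\Exact*

\begin{proof}
(i)$\Rightarrow$(ii). For $\delta=\omega$ this is Lemma~\ref{lem:sp}. Otherwise, apply Lemma~\ref{lem:skeleton} to a family witnessing $a\approx_\delta b$. By part (i) of that lemma, the paths $R_n$ are pairwise order-compatible. By Lemma~\ref{lem:sp}, infinitely many of them form a family $\cQ$ whose union has no $K_4$ minor. Then $(\bigcup\cQ)^*$ has no $K_4$ minor either, and it contains $\delta$ edge-disjoint $a$--$b$ paths by Lemma~\ref{lem:lift}.

(ii)$\Rightarrow$(iii) holds because $K_4$ is a minor of $Y$, and hence of $W_\delta$.

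(iii)$\Rightarrow$(i) follows by applying Corollary~\ref{cor:minor} to the union of the given paths.
\end{proof}

For $\delta$ of countable cofinality, Theorem~A is a special case of (iii)$\Rightarrow$(i). Indeed, among infinitely many paths of bounded length there are infinitely many whose pairwise intersections are all equal. Their union contains no ray, and hence no $W_\delta$ minor. For uncountable $\delta$, apply this to the paths $R_n$ and use Lemma~\ref{lem:lift}, noting that $B^*$ is rayless whenever $B$ is.

\section{Order compatibility has no Menger theorem}\label{sec:analytic}

A subset $A$ of a Polish space is \defn{analytic} if it is the projection of a Borel subset of the product with another Polish space. It is \defn{complete analytic} if, in addition, every analytic subset of a zero-dimensional Polish space is a continuous preimage of $A$. In that case the complement of $A$ is not analytic.

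A \defn{tree on $\N$} is a set of finite sequences of natural numbers that is closed under taking initial segments. It is \defn{ill-founded} if it contains all finite initial segments of some infinite sequence. The trees on $\N$ form a closed subspace of $2^{\N^{<\omega}}$, in which the ill-founded ones form a complete analytic set \cite[Theorem~27.1]{Kechris}.

\Analytic*

\begin{proof}
We build $U$ from copies of $W_\omega$, each of which has a \defn{type} in $\N^{<\omega}$. Recall that in $W_\omega$ every chord is a single edge, and every link has become infinitely many parallel \defn{link edges}. Start with one copy, of type $\emptyset$ and with roots $a,b$. Recursively, for every copy of type $t$, every $n\in\N$ and every chord $e$ of level $n$ in that copy, add a new copy $C_e$ of type $t^\frown n$ and identify its roots with the endvertices of $e$. The union $U$ of all these copies is countable.

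Let $A$ be the set in the theorem, and let $\Pi$ be the countable discrete space of $a$--$b$ paths in $U$. Consider the pairs $(X,(P_n)_{n\in\N})\in2^{E(U)}\times\Pi^\N$ such that the $P_n$ are edge-disjoint, are pairwise order-compatible, and have all their edges in $X$. These pairs form a closed set with projection $A$, so $A$ is analytic.

For a tree $T$ on $\N$, let $X_T$ consist of the edges of all copies whose type lies in $T$. The map $T\mapsto X_T$ is continuous. So it suffices to show that $X_T\in A$ if and only if $T$ is ill-founded.

Suppose first that $T$ contains all initial segments of $(n_0,n_1,\dots)$. We construct $a$--$b$ paths $Q_k$ with edges in $X_T$ such that every chord on $Q_k$ has level $n_k$ and lies in a copy of type $(n_0,\dots,n_{k-1})$. Let $Q_0$ be a copy of the path $Z_{n_0}$ from Section~\ref{sec:whirls} in the initial copy of $W_\omega$. To obtain $Q_{k+1}$ from $Q_k$, replace each link edge by a parallel link edge not used before, and replace each chord $e$ by a copy of $Z_{n_{k+1}}$ in $C_e$. The paths $Q_k$ are edge-disjoint, and the vertex sequence of each is a subsequence of that of the next. Hence $X_T\in A$.

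Conversely, suppose that $X_T\in A$. For a copy $C$ with type in $T$, let $D(C)$ be the union of $C$ and all copies that descend from $C$ in the construction and have their type in $T$. Call $C$ \defn{good} if its type lies in $T$ and its roots are related by $\approx_\omega$ in $D(C)$. The initial copy is good by assumption.

Let $C$ be good, as witnessed by a countably infinite family $\cP$ of paths. The graph $D(C)$ is an expansion of $Y$, in which the piece of a chord $e$ consists of $e$ and, if the type of $C_e$ lies in $T$, of $D(C_e)$. By Lemma~\ref{lem:bottleneck}, there is a chord $e=xy$ of $C$ such that infinitely many members of $\cP$ contain an $x$--$y$ path in the piece of $e$. These subpaths are edge-disjoint and pairwise order-compatible, and at most one of them is the edge $e$. So $C_e$ is good. Iterating this step gives an infinite sequence of types in $T$, each properly extending the previous one. Thus $T$ is ill-founded.
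\end{proof}

\end{document}
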